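\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\form}{\mathcal{F}}
\newcommand{\IMM}{\mathrm{IMM}}
\newcommand{\LC}{\mathsf{linked\_CHSYM}}
\newcommand{\Labc}{\mathsf{L}}
\newcommand{\lc}[1]{\lceil \log #1\rceil}

\title{The Optimal Separation Between\\ Abecedarian ABPs and Abecedarian Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nisan \cite{Nis91} asked whether non-commutative formulas are weaker than algebraic branching programs (ABPs). Chatterjee \cite{Cha21} introduced abecedarian versions of both models, and separated them with a formula lower bound of $n^{\Omega(\log\log n)}$. We determine the largest gap between the abecedarian models, including the leading constant in the exponent. The following holds over every field.
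\begin{itemize}
\item An explicit polynomial has an abecedarian ABP with $S$ vertices, but needs abecedarian formulas of size $S^{\frac14\log S}$.
\item Every (layered) abecedarian ABP with $S$ vertices and $N$ variables can be turned into an abecedarian formula of size $N\cdot S^{(\frac14+o(1))\log S}$.
\end{itemize}
We also find the complexity of Chatterjee's hard polynomial in every degree, up to a constant in the exponent. Finally, we show that a formula of size $s$ for an abecedarian polynomial with $m$ buckets can be made abecedarian in size $s^{O(1)}m^{O(\log m)}$, and that this dependence on $m$ is optimal. This answers a question from \cite{Cha21}. We do not prove a lower bound for unrestricted formulas.
\end{abstract}

\section{Introduction}

Formulas and algebraic branching programs (ABPs) are two of the basic models for computing polynomials. A formula is a tree of additions and multiplications. An ABP sums the products of edge labels along the paths of a layered graph. By divide and conquer, an ABP of size $S$ and degree $d$ becomes a formula of size $S^{O(\log d)}$, and one would like to know how much of this blow-up is necessary.

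We study this question in the non-commutative ring $\F\langle X\rangle$, whose monomials are words over the set of variables $X$. Nisan \cite{Nis91} characterised ABP size in this ring and deduced exponential lower bounds for formulas. Very recently, exponential lower bounds have been proved even for non-commutative circuits; see Raz \cite{Raz26} and the references there. All these bounds concern polynomials that have no small ABPs. They therefore say nothing about the gap between formulas and ABPs, a problem that Nisan raised in the same paper.

Separations have been obtained for several kinds of structured formulas. Lagarde, Limaye and Srinivasan \cite{LLS19} proved an $n^{\Omega(\log n)}$ lower bound for formulas with a unique parse tree that compute iterated matrix multiplication. Tavenas, Limaye and Srinivasan \cite{TLS22} proved an $n^{\Omega(\log\log n)}$ lower bound for homogeneous formulas computing the same polynomial. Chatterjee \cite{Cha21} proved an $n^{\Omega(\log\log n)}$ lower bound for \emph{abecedarian} formulas, which may be inhomogeneous and may have many parse trees.

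Chatterjee's proof is a reduction to the lower bound of Hrube\v{s} and Yehudayoff \cite{HY11} for homogeneous multilinear formulas. It implicitly gives $n^{\Omega(\log n)}$ for abecedarian formulas that are also homogeneous. To handle all abecedarian formulas it uses the homogenisation of Raz \cite{Raz13}, and for this reason it works with polynomials of logarithmic degree. In this paper we remove the restriction on the degree and obtain the optimal separation.

\subsection{Abecedarian Polynomials and Their Models}

Partition the variables into an ordered list of \emph{buckets} $X_1,\dots,X_m$. A word is \emph{sorted} if the bucket indices of its letters never decrease. A polynomial is \emph{abecedarian} if all its monomials are sorted. This notion from \cite{Cha21} extends the ordered polynomials of Hrube\v{s}, Wigderson and Yehudayoff \cite{HWY11}.

In an abecedarian formula, each gate records the bucket in which its monomials begin, and a bound on the bucket in which they end. Section~\ref{sec:prelim} has the formal definitions. We write $\Labc(f)$ for the least size of an abecedarian formula for $f$. Logarithms are to base $2$, and all results hold over every field.

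\subsubsection*{Two Examples}

The hard polynomial of \cite{Cha21} is
\[
\LC_{n,d}=\sum_{1\le i_0\le i_1\le\dots\le i_d\le n}x_{i_0,i_1}x_{i_1,i_2}\cdots x_{i_{d-1},i_d},
\]
with the $n$ buckets $X_i=\{x_{i,j}: i\le j\le n\}$. It has an abecedarian ABP with $O(nd)$ vertices.

For the second example, take layers of vertices $U_0,\dots,U_d$, where $U_0$ and $U_d$ are singletons and the other layers have size $w$. Join consecutive layers completely, and label the edge $(u,v)$ by a variable $x_{u,v}$. The iterated matrix multiplication polynomial $\IMM_{w,d}$ is the sum of the words of all paths from $U_0$ to $U_d$. Unless we say otherwise, its buckets are the \emph{rows}: the edges leaving a vertex form one bucket, and the buckets are ordered layer by layer.

\subsection{Main Results}

Our main theorem determines how far apart the two abecedarian models can be.

\begin{theorem}[The Largest Gap Between Abecedarian ABPs and Formulas]\label{thm:main}
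\leavevmode
\begin{enumerate}
\item For every $w\ge2$, the polynomial $\IMM_{w,w}$ has an abecedarian ABP with $S\le w^2$ vertices, and
\[
\Labc(\IMM_{w,w})\ge w^{\log w}\ge S^{\frac14\log S}.
\]
\item If a polynomial $f$ in $N$ variables has an abecedarian ABP with $S$ vertices, then
\[
\Labc(f)\le N\cdot S^{\frac14\log S+O(\sqrt{\log S})}.
\]
\end{enumerate}
\end{theorem}

For the polynomial used in \cite{Cha21}, we get matching bounds for all values of the parameters.

\begin{theorem}[The Linked Polynomial in Every Degree]\label{thm:linked}
Let $n,d\ge2$ and $\tau=1+\lc{(d+1)}$. Then
\begin{enumerate}
\item $\lfloor n/(d+1)\rfloor^{\tau}\le\Labc(\LC_{n,d})\le d\cdot n^{\tau}$;
\item $\log\Labc(\LC_{n,d})=\Theta\big(\log d+\log n\cdot\log\min(n,d)\big)$, with absolute implied constants.
\end{enumerate}
\end{theorem}

Thus the complexity is $\Theta(n^\tau)$ for every fixed $d$. It is $n^{(1+o(1))\log\log n}$ for $d=\log n$, which is the case treated in \cite{Cha21}. It is $n^{\Theta(\log n)}$ for $d=n^{\Theta(1)}$.

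The second main theorem of \cite{Cha21} says that a formula of size $s$ can be made abecedarian at polynomial cost when there are $m=O(\log s)$ buckets. That paper asks whether the condition on $m$ can be dropped. We show that it cannot, and that the right condition is $m\le 2^{O(\sqrt{\log s})}$.

\begin{theorem}[The Cost of Making a Formula Abecedarian]\label{thm:convert}
\leavevmode
\begin{enumerate}
\item Let $f$ be abecedarian with respect to $m$ buckets, with zero constant term. If $f$ has a formula of size $s$, then $\Labc(f)\le O\big(s^{O(1)}m^{O(\log m)}\big)$.
\item For every square $m\ge4$, there is a polynomial $f$, abecedarian with respect to $m$ buckets, that has a formula of size $m$ and satisfies $\Labc(f)\ge m^{\frac14\log m}$.
\end{enumerate}
\end{theorem}

\subsubsection*{Connections to Unrestricted Formulas}

The statement one would most like is a $w^{\Omega(\log w)}$ lower bound for \emph{all} non-commutative formulas computing $\IMM_{w,w}$. We do not prove it. Our results do show which routes through abecedarian formulas could lead to it.

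One route proposed in \cite{Cha21} is an efficient conversion for any number of buckets. Theorem~\ref{thm:convert} rules this out. Another is a super-polynomial abecedarian lower bound for $\LC_{\log n,n}$. Theorem~\ref{thm:linked} rules that out too.

\begin{corollary}\label{cor:easy}
$\Labc(\LC_{\lc{n},n})=n^{O(1)}$.
\end{corollary}

On the other hand, the improved conversion allows polynomially many buckets when the goal is the optimal bound.

\begin{corollary}\label{cor:route}
Take the $d$ matrices of $\IMM_{w,d}$ as its buckets. Suppose that, for some constant $c>0$ and all $2\le d\le w$, abecedarian formulas with these buckets need size $w^{c\log d}$. Then unrestricted formulas for $\IMM_{w,w}$ need size $w^{\Omega(\log w)}$.
\end{corollary}

\subsection{Proof Overview}

\subsubsection*{The Lower Bounds}

At a product gate of an abecedarian formula, all monomials of the right child begin in the same bucket. In our examples, that bucket names a vertex. Every path whose word is produced at this gate passes through that vertex, and only a $1/w$ fraction of all paths do. Following the longer part of the path gains a factor of $w$ at least $\log d$ times.

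This is the counting idea behind the monotone lower bound of Shamir and Snir \cite{SS80}. See also \cite{KPR22} for exact monotone exponents, and \cite{GJ08} for an analogous bound on regular expressions. What we observe is that the abecedarian condition can take the place of monotonicity. Cancellations and inhomogeneous gates do no harm, so there is no need to homogenise.

\subsubsection*{From ABPs to Formulas}

Cutting an ABP at a layer multiplies the formula size by the width of that layer. We cut narrow layers before wide ones, and use weighted medians among layers of similar width, as in nearly optimal search trees \cite{Meh75}. A layer of width $2^y$ is then reached after about $\log S-y$ cuts, each costing at most about $2^y$. The constant $\frac14$ comes from maximising $y(\log S-y)$.

\subsubsection*{From Formulas to Abecedarian Formulas}

Following Ben-Or and Cleve \cite{BC92}, we write the formula as a product of $3\times3$ matrices. We split this product into $m$ blocks. A sorted word passes from the lower half of the buckets to the upper half at most once, so at most one block has to deal with all the buckets. Each step of the resulting recursion costs $m^{O(1)}$, and it either halves the number of buckets or divides the length by $m$.

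The recursion is close in spirit to the formulas for elementary symmetric polynomials in \cite{HY11}. Products of $3\times3$ matrices were connected to homogenisation by Dutta et al.\ \cite{DGIJL24}. Fournier et al.\ \cite{FLST24} proved related upper and lower bounds on the cost of homogenisation.

\subsection{Other Results: Beyond Abecedarian Formulas}

A bound of the form $n^{\Omega(\log n)}$ needs much less than the abecedarian condition. Let $h$ be a polynomial with zero constant term. Its \emph{leading rank} is the least $k$ such that $h=\ell_1h_1+\dots+\ell_kh_k$ for some homogeneous linear forms $\ell_i$ and polynomials $h_i$. Call a formula \emph{$k$-narrow} if
\begin{itemize}
\item every gate computes either a constant or a polynomial with zero constant term, and
\item in every product of two non-constant polynomials, the right factor has leading rank at most $k$.
\end{itemize}
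This condition mentions neither buckets nor an order, and it is invariant under linear changes of variables.

Abecedarian formulas for $\LC_{n,d}$ are $n$-narrow. Any formula for this polynomial can be made $n^2$-narrow at polynomial cost: reduce its depth to logarithmic (Lemma~\ref{lem:brent}), and compute the constant and non-constant parts of each gate separately. Our lower bound covers every exponent below $2$.

\begin{theorem}[Formulas of Bounded Leading Rank]\label{thm:narrow}
Let $2\le d<n$, $k\ge1$ and $w=\lfloor n/(d+1)\rfloor$. Every $k$-narrow formula for $\LC_{n,d}$ has size at least
\[
\frac1w\left(\frac{w}{d\sqrt k}\right)^{\lc{d}}.
\]
In particular, for fixed $0<\varepsilon<1$, $k\le n^{2-\varepsilon}$ and $d=\lfloor n^{\varepsilon/8}\rfloor$, the size is $n^{\Omega(\log n)}$.
\end{theorem}

\subsection{Structure of the Paper}

Section~\ref{sec:prelim} defines the models, and Section~\ref{sec:struct} collects the structural tools. Section~\ref{sec:convert} proves the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:convert}. Section~\ref{sec:sep} proves the matching lower bounds and Theorem~\ref{thm:linked}. Section~\ref{sec:rest} proves Theorem~\ref{thm:narrow} and the corollaries.

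\section{Preliminaries}\label{sec:prelim}

A \emph{formula} is a binary tree whose leaves are variables or field elements, and whose other gates are sums or ordered products. Its \emph{size} is its number of leaves, which is within a factor of two of its number of gates. The definitions below are those of \cite{Cha21}.

\subsection{Abecedarian Polynomials}

Fix non-empty buckets $X_1,\dots,X_m$. For an abecedarian polynomial $g$, write
\[
g=g_0+g_1+\dots+g_m,
\]
where $g_0$ is the constant term and $g_a$, for $a\ge1$, consists of the monomials that begin in $X_a$. Let $g^{<b}$ be the result of setting all variables in buckets of index at least $b$ to zero.

\begin{definition}[Types]
Let $1\le a<b\le m+1$. A polynomial has \emph{type} $[a,b)$ if each of its monomials is non-empty and sorted, begins in $X_a$, and uses only buckets of index less than $b$. For $a\in[m+1]$, the polynomials of type $[a,a)$ are the constants. The zero polynomial has every type.
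\end{definition}

\subsection{Abecedarian Formulas and ABPs}

\begin{definition}[Abecedarian Formulas]\label{def:form}
A \emph{typed formula} is a formula in which each gate is labelled by a type of the polynomial it computes, subject to the following rules.
\begin{itemize}
\item The children of a sum gate have the label of that gate.
\item The children of a product gate labelled $[a,a)$ are labelled $[a,a)$.
\item If a product gate is labelled $[a,b)$ with $a<b$, then its left and right children are labelled $[a,b)$ and $[b,b)$, or $[a,a)$ and $[a,b)$, or $[a,c+1)$ and $[c,b)$ for some $a\le c<b$.
\end{itemize}
An \emph{$[a,b)$-formula} is a typed formula whose root is labelled $[a,b)$.

Let $f$ be abecedarian with $f_0=0$. An \emph{abecedarian formula} for $f$ is a list $\form_1,\dots,\form_m$ in which $\form_a$ is an $[a,m+1)$-formula for $f_a$. Its size is the sum of the sizes of the $\form_a$.
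\end{definition}

As in \cite{Nis91}, an ABP has non-empty layers $V_0,\dots,V_d$, with $d\ge1$. Edges join consecutive layers and are labelled by homogeneous linear forms. For $u$ in an earlier layer than $v$, let $A(u,v)$ be the sum, over all paths from $u$ to $v$, of the ordered product of the edge labels. The ABP computes $\sum_{u\in V_0,v\in V_d}A(u,v)$.

\begin{definition}[Abecedarian ABPs]
An ABP is \emph{abecedarian} if its vertices have labels in $[m]$ with the following property. Whenever $u$ and $v$ have labels $a$ and $b$ and $A(u,v)\ne0$, we have $a\le b$ and $A(u,v)$ has type $[a,b+1)$.
\end{definition}

\section{Structural Statements}\label{sec:struct}

\subsection{Computing with Sorted Words}

\begin{observation}[Changing the Right End of a Type]\label{obs:end}
Suppose $g$ has an $[a,b)$-formula of size $s$, where $a<b$. Then for every $a<b'\le m+1$, the polynomial $g^{<b'}$ has an $[a,b')$-formula of size at most $s$.
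\end{observation}

\begin{proof}
We use induction on the formula. A leaf labelled $[a,b)$ is zero or a variable from $X_a$, so it can be relabelled $[a,b')$. At a sum gate, apply the induction hypothesis to both children.

A subformula labelled $[c,c)$ has only constant leaves, and can be relabelled $[c',c')$ throughout for any $c'$. This handles the first two kinds of product gates. In the third kind, the children are labelled $[a,c+1)$ and $[c,b)$. If $c\ge b'$, then $g^{<b'}=0$. Otherwise, keep the left child and apply the induction hypothesis to the right child.
\end{proof}

The unsorted words span a two-sided ideal of $\F\langle X\rangle$. Let $\mathcal R$ be the quotient ring. We identify its elements with the abecedarian polynomials, and write $*$ for its product. So $g*h$ is obtained from $gh$ by deleting the unsorted monomials.

For $g\in\mathcal R$, let $C(g)$ be the least $t\ge1$ such that, for every $a\in[m]$, the polynomial $g_a$ has an $[a,m+1)$-formula of size at most $t$. If $g_0=0$, then $\Labc(g)\le m\cdot C(g)$.

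\begin{lemma}[Costs of Ring Operations]\label{lem:cost}
For $g,h\in\mathcal R$ and $\alpha\in\F$, we have $C(g+h)\le C(g)+C(h)$ and $C(\alpha g)\le C(g)+1$. If the variables of $h$ lie in at most $\mu$ buckets, then
\[
C(g*h)\le(\mu+2)\big(C(g)+C(h)\big).
\]
\end{lemma}

\begin{proof}
The first two bounds are immediate. For the third, note that
\[
(g*h)_a=g_0\cdot h_a+g_a\cdot h_0+\sum_{c=a}^m (g_a)^{<c+1}\cdot h_c .
\]
At most $\mu$ terms of the last sum are non-zero. By Observation~\ref{obs:end}, $(g_a)^{<c+1}$ has an $[a,c+1)$-formula of size at most $C(g)$. Every product on the right is then allowed by Definition~\ref{def:form}. The total size is at most $(\mu+1)(C(g)+C(h))+2$, and $2\le C(g)+C(h)$.
\end{proof}

\subsection{Formulas as Products of Small Matrices}

We use two known results. Call a $3\times3$ matrix \emph{simple} if each entry is a constant or a scalar multiple of a variable.

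\begin{lemma}[Depth Reduction \cite{Bre74,Cha21}]\label{lem:brent}
A non-commutative polynomial with a formula of size $s$ has a formula of depth $O(\log s)$.
\end{lemma}

\begin{lemma}[Ben-Or and Cleve \cite{BC92}]\label{lem:bc}
A non-commutative polynomial with a formula of size $s$ is an entry of a product of $s^{O(1)}$ simple matrices.
\end{lemma}

\begin{proof}
For $i\ne j$, let $E_{ij}(g)$ be the $3\times3$ identity matrix with $g$ placed in position $(i,j)$. Over any ring, and for distinct $i,j,k$,
\[
E_{ij}(g+h)=E_{ij}(g)E_{ij}(h),\qquad E_{ik}(gh)=E_{ij}(g)E_{jk}(h)E_{ij}(-g)E_{jk}(-h).
\]
So if $f$ has a formula of depth $\Delta$, each $E_{ij}(\pm f)$ is a product of at most $4^\Delta$ simple matrices. Now use Lemma~\ref{lem:brent}.
\end{proof}

\subsection{An Order in Which to Cut the Layers}

In a binary search tree, we count a node among its own ancestors. The \emph{depth} of a node is its number of ancestors.

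\begin{lemma}\label{lem:tree}
Let $w_1,\dots,w_k$ be positive integers with sum at most $S$, where $S\ge2$. There is a binary search tree on $[k]$ such that, for every node, the product of $w_t$ over its ancestors $t$ is at most $S^{\frac14\log S+O(\sqrt{\log S})}$.
\end{lemma}

\begin{proof}
Put $\sigma=\log S$ and $\delta=\sqrt\sigma$. The \emph{class} of $t$ is $\lfloor(\log w_t)/\delta\rfloor$, so there are at most $\delta+1$ classes. Write $w(I)=\sum_{t\in I}w_t$. We prove the following by induction on $r$.
\begin{quote}
Every non-empty interval $I\subseteq[k]$ that meets at most $r$ classes has a binary search tree in which classes never decrease from parent to child, and each $t\in I$ has depth at most $\log(w(I)/w_t)+2r$.
\end{quote}

Call the elements of least class in $I$ \emph{keys}. Call the maximal runs of other elements \emph{gaps}; there are none if $r=1$. Give each key $t$ the weight
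\[
w'_t=w_t+\frac12\sum_{\text{gaps }J\text{ adjacent to }t}w(J).
\]
These weights sum to at most $w(I)$. Build a search tree on the keys as follows: choose a root such that the keys on either side of it have at most half of the total weight, and recurse on both sides. A key of depth $j$ then has weight at most $w(I)/2^{j-1}$. So each key $t$ has depth at most $1+\log(w(I)/w'_t)$, which is within the claimed bound.

In the search order, each gap $J$ belongs at its own missing child of some key $t$ adjacent to $J$. Since $w'_t\ge w(J)/2$, this key has depth at most $2+\log(w(I)/w(J))$. The gap meets at most $r-1$ classes, all larger than the class of the keys. Attach there the tree for $J$ given by the induction hypothesis. An element $t'\in J$ then has depth at most
\[
2+\log\frac{w(I)}{w(J)}+\log\frac{w(J)}{w_{t'}}+2(r-1)=\log\frac{w(I)}{w_{t'}}+2r.
\]
This completes the induction.

Now take $I=[k]$ and any node $t$, and put $y=\log w_t$. The node has at most $\sigma-y+2\delta+2$ ancestors. Each ancestor $t'$ has class at most that of $t$, so $\log w_{t'}\le y+\delta$. The logarithm of the product is therefore at most
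\[
(y+\delta)(\sigma-y+2\delta+2)\le\tfrac14(\sigma+3\delta+2)^2=\tfrac14\sigma^2+O(\sigma^{3/2}).\qedhere
\]
\end{proof}

\section{Converting ABPs and Formulas into Abecedarian Formulas}\label{sec:convert}

\subsection{Algebraic Branching Programs}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Let the layers be $V_0,\dots,V_d$. Apply Lemma~\ref{lem:tree} to the widths $w_t=|V_t|$ for $t\in[d-1]$. Consider a subtree, possibly empty, on the interval $\{p+1,\dots,q-1\}$. Let $W$ be the largest product of widths along a downward path from its root, with $W=1$ if it is empty. We claim that whenever $u\in V_p$ and $v\in V_q$ have labels $a$ and $b$ and $A(u,v)\neq0$, the polynomial $A(u,v)$ has an $[a,b+1)$-formula of size at most $2N(q-p)W$.

If $q=p+1$, then $A(u,v)$ is a linear form in the variables of $X_a$, and size $2N$ suffices. Otherwise, let $r$ be the root of the subtree and write
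\[
A(u,v)=\sum_{z\in V_r}A(u,z)\cdot A(z,v).
\]
In a non-zero term, the label $c$ of $z$ satisfies $a\le c\le b$, and the factors have types $[a,c+1)$ and $[c,b+1)$. So the product is allowed by Definition~\ref{def:form}. By induction, each term has size at most
\[
2N(r-p)\frac{W}{w_r}+2N(q-r)\frac{W}{w_r}.
\]
There are at most $w_r$ terms, which proves the claim.

Finally, $f_a$ is the sum of $A(u,v)$ over all $u\in V_0$ with label $a$ and all $v\in V_d$. By Observation~\ref{obs:end}, the formulas for these terms can be relabelled as $[a,m+1)$-formulas. There are at most $S^2$ pairs $(u,v)$, and $d\le S$. Each $f_a$ that is zero costs one more leaf, and $m\le N$. Hence $\Labc(f)\le2NS^3W+N$, where $W\le S^{\frac14\log S+O(\sqrt{\log S})}$ by Lemma~\ref{lem:tree}.
\end{proof}

\subsection{Formulas}

\begin{proof}[Proof of Theorem~\ref{thm:convert}, part 1]
By Lemma~\ref{lem:bc}, $f$ is an entry of a product of $\ell=s^{O(1)}$ simple matrices. Since $f$ is abecedarian, this remains true when the product is taken over $\mathcal R$. All matrix products below are over $\mathcal R$. The \emph{cost} of a matrix is the largest value of $C$ on its entries. A simple matrix has cost at most $2$.

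\paragraph{One bucket.}
Suppose two $3\times 3$ matrices of cost at most $T$ use variables from one common bucket only. Each entry of their product is a sum of three products. By Lemma~\ref{lem:cost} with $\mu=1$, the product has cost at most $3\cdot3\cdot2T=18T$. Repeated halving shows that a product of at most $t$ simple matrices over one bucket has cost at most
\begin{equation}\label{eq:one}
2\cdot18^{\lc{t}}\le36\,t^5 .
\end{equation}
This proves the statement for $m=1$. From now on, let $m\ge2$.

\paragraph{The recursion.}
Let $T(j,k)$ be the largest cost of a product of at most $m^j$ simple matrices whose variables together lie in at most $2^k$ buckets. We know that $T(0,k)\le2$, and \eqref{eq:one} gives $T(j,0)\le36m^{5j}$. We show that for $j,k\ge1$,
\begin{equation}\label{eq:rec}
T(j,k)\le m^{11}\cdot T^*,\qquad\text{where } T^*=\max\{T(j-1,k),\,T(j,k-1)\}.
\end{equation}

Write such a product as $B=B_1\cdots B_m$, where each $B_i$ is a product of at most $m^{j-1}$ simple matrices. Split the buckets in use into \emph{low} and \emph{high} ones, at most $2^{k-1}$ of each, with every low bucket before every high bucket. Let $P$ be the map that sets the high variables to zero, and $Q$ the map that sets the low variables to zero. Both are ring endomorphisms of $\mathcal R$, and we apply them to matrices entrywise. Telescoping gives
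\[
B=P(B)+\sum_{i=1}^m P(B_1\cdots B_{i-1})\,\big(B_i-P(B_i)\big)\,B_{i+1}\cdots B_m .
\]
Every monomial in $B_i-P(B_i)$ contains a high variable. Following it by a word that contains a low variable gives an unsorted word, which is zero in $\mathcal R$. Therefore
\begin{equation}\label{eq:tele}
B=P(B)+\sum_{i=1}^m P(B_1\cdots B_{i-1})\,\big(B_i-P(B_i)\big)\,Q(B_{i+1}\cdots B_m).
\end{equation}

The matrices $P(B)$, $P(B_1\cdots B_{i-1})$ and $Q(B_{i+1}\cdots B_m)$ have cost at most $T(j,k-1)$. The matrices $B_i$ and $P(B_i)$ have cost at most $T(j-1,k)$, so their difference has cost at most $3T^*$.

An entry of the sum in \eqref{eq:tele} is thus a sum of $9m$ terms $g*h*g'$, where $C(g),C(g')\le T^*$ and $C(h)\le3T^*$. Since $m+2\le2m$, Lemma~\ref{lem:cost} gives
\[
C(g*h)\le8mT^*\qquad\text{and}\qquad C(g*h*g')\le2m(8m+1)T^*\le17m^2T^*.
\]
So $B$ has cost at most $(1+153m^3)T^*\le m^{11}T^*$. This proves \eqref{eq:rec}.

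\paragraph{The final bound.}
By induction, $T(j,k)\le36m^{11(j+k)}$. Take $j=\lceil\log_m\ell\rceil$ and $k=\lc{m}$, so that $m^j\le m\ell$. Then
\[
\Labc(f)\le m\cdot C(f)\le36\,m\,(m\ell)^{11}m^{11\lc{m}}=s^{O(1)}m^{O(\log m)}.\qedhere
\]
\end{proof}

\section{Separating the Abecedarian Models}\label{sec:sep}

\subsection{Counting Paths}

We use only one property of abecedarian formulas. Call a formula \emph{anchored} if each gate computes either a constant, or a polynomial whose monomials are all non-empty and begin in one common bucket. Every typed formula is anchored.

\begin{definition}[Ladders]
A \emph{ladder} of width $w$ and length $D\ge2$ has disjoint layers $U_0,\dots,U_D$, where $|U_0|=|U_D|=1$ and the other layers have size $w$. Consecutive layers are joined completely. Each edge is labelled by a variable, and edges with different tails have labels in different buckets.

In an \emph{open} ladder, the edges entering $U_D$ carry no label, and we require in addition that all other edges have distinct labels. In both cases, the \emph{word} of a path is the concatenation of its labels.
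\end{definition}

\begin{lemma}[Anchored Formulas Cover Few Paths]\label{lem:count}
Fix a ladder, open or not, of width $w$ and length $D$. Suppose that the word of every path from $U_0$ to $U_D$ has a non-zero coefficient in $f$. Then every anchored formula for $f$ has size at least $w^{\lc{D}}$.
\end{lemma}

\begin{proof}
Let $u\in U_p$ and $v\in U_q$, with $p<q$, be vertices such that the paths from $u$ to $v$ have non-empty words. Put $\ell=q-p$. For a gate $g$, let $|g|$ be the size of its subformula. Let $\pi_g(u,v)$ be the fraction of paths from $u$ to $v$ whose word has a non-zero coefficient in the polynomial computed at $g$. We prove by induction on $g$ that, for all such $u$ and $v$,
\begin{equation}\label{eq:count}
\pi_g(u,v)\le|g|\cdot w^{-\lc{\ell}}.
\end{equation}
The lemma is the case where $g$ is the root, $p=0$ and $q=D$.

The bound is trivial if $\ell=1$ or if $g$ computes a constant. So let $\ell\ge2$.

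\paragraph{Leaves.}
Let $g$ be a variable. The words in question have length at least two, and then $\pi_g(u,v)=0$, unless the ladder is open, $q=D$ and $\ell=2$. In that case the $w$ paths have distinct one-letter words, so $\pi_g(u,v)\le1/w$.

\paragraph{Sums and scalar multiples.}
A monomial of $g'+g''$ is a monomial of $g'$ or of $g''$, so $\pi_g\le\pi_{g'}+\pi_{g''}$ at a sum gate. If $g$ is a product and one child computes a constant, then every monomial of $g$ is a monomial of the other child. In both cases \eqref{eq:count} follows from the induction hypothesis.

\paragraph{Other products.}
Let $g=g'\times g''$, where neither child computes a constant. Then neither child has a constant term, and all monomials of $g''$ begin in one bucket $X_c$. At most one vertex $z$ of the ladder is the tail of an edge with a label in $X_c$.

Consider a path counted by $\pi_g(u,v)$. Its word is a non-empty monomial of $g'$ followed by a non-empty monomial of $g''$. The first letter of the second monomial lies in $X_c$, so the path is split at $z$. Hence either $\pi_g(u,v)=0$, or $z$ exists and lies in a layer $U_r$ with $p<r<q$, and both parts of the path have non-empty words.

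A uniformly random path from $u$ to $v$ visits $z$ with probability $1/w$. Given that it does, its two parts are independent and uniform. So
\[
\pi_g(u,v)\le\frac1w\cdot\pi_{g'}(u,z)\cdot\pi_{g''}(z,v).
\]
The larger of $r-p$ and $q-r$, say $\ell'$, is at least $\ell/2$, so $\lc{\ell'}\ge\lc{\ell}-1$. Bound the corresponding factor by the induction hypothesis, and the other factor by $1$. This gives \eqref{eq:count}.
\end{proof}

\subsection{Proof of the Separation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
The graph that defines $\IMM_{w,w}$ is an ABP with $S=w(w-1)+2\le w^2$ vertices. Label the sink by $m$, and every other vertex by the index of the bucket of its outgoing edges. This makes the ABP abecedarian.

The same graph is a ladder of width $w$ and length $w$. In an abecedarian formula for $\IMM_{w,w}$, the part $\form_1$ is anchored and computes the whole polynomial. By Lemma~\ref{lem:count}, its size is at least $w^{\log w}=(w^2)^{\frac14\log (w^2)}\ge S^{\frac14\log S}$.
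\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convert}, part 2]
Let $m=w^2$ and
\[
f=(x_{1,1}+\dots+x_{1,w})(x_{2,1}+\dots+x_{2,w})\cdots(x_{w,1}+\dots+x_{w,w}).
\]
This is a formula of size $m$. Put each variable in its own bucket, in lexicographic order, so that $f$ is abecedarian.

Take the ladder with $U_0=\{(1,1)\}$, with $U_{t-1}=\{(t,i):i\in[w]\}$ for $2\le t\le w$, and with a new vertex as $U_w$. Label each edge $(u,v)$ by $x_u$. The word of every path from $U_0$ to $U_w$ is a monomial of $f_1$. By Lemma~\ref{lem:count}, $\Labc(f)\ge w^{\log w}=m^{\frac14\log m}$.
\end{proof}

\begin{remark}
We use the fact that a polynomial of type $[a,b)$ begins exactly in $X_a$. This is the definition in \cite{Cha21}, and the proof there also relies on it, in the step that makes a formula linked.

That proof further uses a polynomial-size formula for $\sum_{i_1\le\dots\le i_d}x_{i_1}\cdots x_{i_d}$ with $d=\log n$, and describes it as abecedarian for singleton buckets. Under the stated definition no such formula exists: Lemma~\ref{lem:count}, with the labels $x_u$, gives a lower bound of $n^{\Omega(\log\log n)}$. None of our proofs uses that claim.
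\end{remark}

\subsection{The Linked Polynomial}

Let $f=\LC_{n,d}$, and let $\form_1,\dots,\form_n$ be an abecedarian formula for it.

\begin{proof}[Proof of Theorem~\ref{thm:linked}, part 1]
For the lower bound, let $w=\lfloor n/(d+1)\rfloor$, which we may assume is positive. Put $B_t=\{tw+1,\dots,(t+1)w\}$ for $0\le t\le d$. For $a\in B_0$, take the open ladder with layers $\{a\},B_1,\dots,B_d$ and a new final vertex, in which the edge $(i,j)$ is labelled $x_{i,j}$. It has length $d+1$, and the words of all its full paths are monomials of $f_a$. By Lemma~\ref{lem:count}, $\form_a$ has size at least $w^{\tau-1}$. Summing over $a\in B_0$ gives $w^\tau$.

For the upper bound, let $G_\ell(a,b)$ be the part of $\LC_{n,\ell}$ with $i_0=a$ and $i_\ell=b$. Let $H_\ell(a)=\sum_{b\ge a}G_\ell(a,b)$. These have types $[a,b+1)$ and $[a,n+1)$. For $\ell=1$ they have typed formulas of size $1$ and at most $n$. For $\ell\ge2$, put $j=\lceil\ell/2\rceil$ and use
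\[
G_\ell(a,b)=\sum_{c=a}^bG_j(a,c)\,G_{\ell-j}(c,b),\qquad
H_\ell(a)=\sum_{c=a}^nG_j(a,c)\,H_{\ell-j}(c).
\]
All these products are allowed by Definition~\ref{def:form}. Note that $j$ and $\ell-j$ are at most $\lceil\ell/2\rceil$, and that $j$ and $\ell-j+1$ are at most $\lceil(\ell+1)/2\rceil$. By induction, the formulas for $G_\ell$ and $H_\ell$ have size at most $\ell n^{\lc{\ell}}$ and $\ell n^{\lc{(\ell+1)}}$. Since $f_a=H_d(a)$, the total size is at most $dn^\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linked}, part 2]
We prove the two directions separately.

\paragraph{The lower bound.}
A formula for a polynomial of degree $d$ has at least $d$ leaves. This settles the case $n<4$, and accounts for the term $\log d$ in general.

Let $n\ge4$, $w=\lfloor\sqrt n\rfloor$ and $D=\min(d,w)$. Since $2+(D-1)w\le n$, there is a ladder with $U_0=\{1\}$ and $U_D=\{n\}$ whose inner layers are consecutive blocks of $w$ numbers from $\{2,\dots,n-1\}$. Label the edge $(i,j)$ by $x_{i,j}$.

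Set $x_{n,n}=1$ in $\form_1$. Since $X_n=\{x_{n,n}\}$, gates labelled $[n,n+1)$ become constants. At a gate labelled $[a,b)$ with $a<b$ and $a<n$, every monomial keeps its first letter. So the new formula is anchored.

The word of a full path of the ladder comes from exactly one monomial of $f_1$, namely that word followed by $x_{n,n}^{d-D}$. It therefore has coefficient $1$ after the substitution. Lemma~\ref{lem:count} now gives
\[
\log\Labc(f)\ge\log w\cdot\log D=\Omega\big(\log n\cdot\log\min(n,d)\big).
\]

\paragraph{The upper bound.}
For $d\le n$, this follows from part 1. For $d>n$, by Theorem~\ref{thm:convert} it is enough to give an unrestricted formula of size $d^{O(1)}n^{O(\log n)}$.

Let $z_i=1+x_{i,i}+\dots+x_{i,i}^d$. Let $M_i$ be the $n\times n$ identity matrix with row $i$ changed as follows: entry $(i,i)$ is $z_i$, and entry $(i,j)$ is $z_ix_{i,j}$ for $j>i$. Let $G$ be the sum of all entries of $M_1M_2\cdots M_n$. Then $G$ counts, once each, the non-decreasing walks in $[n]$ that use each loop at most $d$ times. So $f$ is the homogeneous part of degree $d$ of $G$, and $G$ has degree at most $R=n(d+1)$.

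Choose an extension $\mathbb K$ of $\F$, of degree $e\le\lc{(R+1)}$, that contains distinct elements $\alpha_0,\dots,\alpha_R$. If $\F$ is infinite, take $\mathbb K=\F$. By interpolation, there are $\gamma_j\in\mathbb K$ with
\[
f(\mathbf x)=\sum_{j=0}^R\gamma_j\,G(\alpha_j\mathbf x).
\]
Replace every element of $\mathbb K$ by the $e\times e$ matrix over $\F$ of multiplication by that element. The left side becomes $f$ times the identity matrix. Each $M_i(\alpha_j\mathbf x)$ becomes an $ne\times ne$ matrix over $\F\langle X\rangle$. Its entries are polynomials of degree at most $d$ in $x_{i,i}$, possibly followed by one more variable, so they have formulas of size $O(d)$.

Thus $f$ is an $\F$-linear combination of the entries of $R+1$ products of $n$ such matrices. Divide and conquer gives a formula over $\F$ of size $(nd)^{O(1)}(2ne)^{\lc{n}}$. This is $d^{O(1)}n^{O(\log n)}$, because
\[
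\log n\cdot\log e\le\log^2n+\log^2e=O(\log^2n+\log d).\qedhere
\]
\end{proof}

\section{Proofs of the Remaining Statements}\label{sec:rest}

\subsection{Formulas of Bounded Leading Rank}

A single linear form can involve all the variables, so counting monomials no longer works. We use the partial derivative method of Nisan and Wigderson \cite{NW97} instead, normalised as in \cite{LST21}.

\begin{proof}[Proof of Theorem~\ref{thm:narrow}]
Put $\theta=d\sqrt k/w$. If $\theta>1$ there is nothing to prove, so assume $\theta\le1$. Let $B_t=\{tw+1,\dots,(t+1)w\}$ for $0\le t\le d$. For $t\in[d]$, let $Y_t$ be the vector space spanned by the $w^2$ variables $x_{i,j}$ with $i\in B_{t-1}$ and $j\in B_t$.

\paragraph{The measure.}
Let $I\subseteq[d]$ be a non-empty interval. For a polynomial $g$, let $g_I\in\bigotimes_{t\in I}Y_t$ be the part of $g$ whose monomials consist of one variable from each $Y_t$, $t\in I$, in increasing order of $t$. View a tensor $T$ in this space as a matrix, with the odd $t$ indexing rows and the even $t$ indexing columns. Put
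\[
\rho(T)=\operatorname{rank}(T)/w^{|I|}.
\]
Then $\rho$ is subadditive, and $\rho(T\otimes T')=\rho(T)\rho(T')$ for tensors on adjacent intervals.

Let $\Pi$ be a linear map of rank at most $r$ that acts on the first tensor factor. The rank of a matrix is at most the geometric mean of its two dimensions. Choosing a basis of the image of $\Pi$, we get
\begin{equation}\label{eq:trivial}
\rho(\Pi T)\le\frac{\sqrt{r\cdot w^{2(|I|-1)}}}{w^{|I|}}=\frac{\sqrt r}{w}.
\end{equation}

\paragraph{Narrow formulas have small measure.}
We identify a gate with the polynomial it computes, and again write $|g|$ for the size of its subformula. We claim that for every gate $g$, every interval $I$, and every $\Pi$ of rank at most $r$,
\begin{equation}\label{eq:narrow}
\rho(\Pi g_I)\le|g|\cdot\frac{\sqrt r}{w}\cdot\theta^{\lc{|I|}}.
\end{equation}
For $|I|=1$ this follows from \eqref{eq:trivial}. Let $|I|\ge2$, and use induction on $g$. Leaves and constant gates have $g_I=0$. Sums and products with a constant follow from subadditivity and the induction hypothesis.

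It remains to consider $g=g'\times g''$, where both factors have zero constant term and $g''$ has leading rank at most $k$. Then
\[
\Pi g_I=\sum_{J,K}(\Pi g'_J)\otimes g''_K,
\]
where the sum runs over the fewer than $d$ ways to split $I$ into a non-empty prefix $J$ and a non-empty suffix $K$. By the bound on the leading rank, the first factor of $g''_K$ lies in a subspace of dimension at most $k$. So $g''_K=\Pi'g''_K$ for a projection $\Pi'$ of rank at most $k$.

Of the two tensors $\Pi g'_J$ and $\Pi'g''_K$, apply the induction hypothesis to one whose interval has length at least $|I|/2$, and \eqref{eq:trivial} to the other. Each term of the sum then has measure at most
\[
|g|\cdot\frac{\sqrt r}{w}\cdot\frac{\sqrt k}{w}\cdot\theta^{\lc{|I|}-1}.
\]
Adding up the terms gives \eqref{eq:narrow}.

\paragraph{The polynomial has large measure.}
Let $f=\LC_{n,d}$, and identify $Y_t$ with $\F^{B_{t-1}}\otimes\F^{B_t}$. Then $f_{[d]}$ is the tensor product of two all-ones vectors and $d-1$ identity matrices of size $w\times w$. Each of these matrices joins an odd position to an even one. So $f_{[d]}$ has rank $w^{d-1}$, and $\rho(f_{[d]})=1/w$.

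Apply \eqref{eq:narrow} at the root, with $\Pi$ the identity and $r=w^2$. It shows that the size is at least $w^{-1}\theta^{-\lc{d}}$, as claimed.

For the last statement, $w\ge n/(4d)$ gives $1/\theta\ge n^{\varepsilon/2}/(4d^2)\ge n^{\varepsilon/4}/4$, while $\log d=\Omega(\log n)$.
\end{proof}

\subsection{Consequences for Unrestricted Formulas}

\begin{proof}[Proof of Corollary~\ref{cor:easy}]
By part 2 of Theorem~\ref{thm:linked}, the logarithm of the complexity is $O(\log n+(\log\log n)^2)=O(\log n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:route}]
Suppose $\IMM_{w,w}$ has a formula of size $s$. For $2\le d\le w$, setting $w-d$ of its inner matrices to the identity gives a formula of size $s$ for $\IMM_{w,d}$. By Theorem~\ref{thm:convert} with $m=d$ and the hypothesis, there is an absolute constant $K$, which we may take to be at least $c$, such that
\[
w^{c\log d}\le s^K d^{K\log d}.
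\]
Choosing $d=\lfloor w^{c/(2K)}\rfloor$ gives $s^K\ge w^{(c/2)\log d}$. Hence $s\ge w^{\Omega(\log w)}$.
\end{proof}

\end{document}
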